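# Exact asymptotics and limit laws for all subgraph counts in scale-free inhomogeneous random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janssen, van Leeuwaarden and Shneer found the asymptotic mean number of fixed cliques and cycles in a rank-1 random graph with Pareto weights and exponent τ∈(2,3). We find the exact asymptotics of the mean for every fixed connected graph, every regularly varying weight law and every τ>2. For τ∈(2,3) we also find the limit distribution of the count. It is a constant or an explicit functional of a Poisson process, and we determine which. The underlying variational problem need not have a unique optimizer: the dimension of its solution set is the power of log n in the count. For cliques we give an explicit formula that holds uniformly over all sizes 3≤k≤n.

## 1. Introduction

Let $W_1,\dots,W_n\ge1$ be i.i.d. with
$$\bar F(w)=\mathbb P(W>w)=w^{-\alpha}\ell(w)\quad(w\ge 1),\qquad \alpha=\tau-1>1,$$
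where $\ell$ is slowly varying. Put $\mu=\mathbb EW$ and $\gamma=\sqrt{\mu n}$. Given the weights, join each pair $u,v$ independently with probability $f(W_uW_v/\gamma^2)$. Here $f:(0,\infty)\to(0,1]$ is continuous and nondecreasing, with $f(x)/x\to1$ at $0$ and $f(x)\to1$ at $\infty$. Examples are $\min(1,x)$, $x/(1+x)$ and $1-e^{-x}$.

Throughout, $H=(V,E)$ is a connected graph with $k\ge3$ vertices. Let $X_n(H)$ be the number of injections $V\to[n]$ that send edges to edges. The number of copies of $H$, not necessarily induced, is $N_n(H)=X_n(H)/|\mathrm{Aut}\,H|$.

### Previous results

- For $2<\tau<3$, Janssen, van Leeuwaarden and Shneer [1] found the exact asymptotics of the mean for fixed cliques and cycles when $\ell\equiv1$. For general $\ell$ they found the order of magnitude for cliques and, assuming a regularly varying density, a lower bound for even cycles.
- Daly, Haig and Shneer [2] found the order of the mean clique count for non-integer $\tau>2$, with partial results for integer $\tau$. Stegehuis and Zwart [3] found the constant for triangles with general $\ell$ and $2<\tau<3$.
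- For general $H$, van der Hofstad, van Leeuwaarden and Stegehuis introduced a variational problem, in [4] for this model and in [5] for the erased configuration model. They obtain the growth exponents **when the optimizer is unique**. They prove a law of large numbers when, in addition, the optimizer puts every vertex at degree of order $\sqrt n$. A few small graphs with non-unique optimizer, such as the diamond, are treated individually up to constants.
- The recent large-deviation results of Michielan, Stegehuis and Zwart [6] are also confined to the $\sqrt n$ class.

### New results

We remove these restrictions on $H$. The simplest form of the result is the following.

**Theorem 1.** Suppose $\ell(w)\to c\in(0,\infty)$. For every $H$ the following hold, with exponents and limits given explicitly in Section 2.

(a) If $\tau>2$, then $\mathbb EX_n(H)\sim Cn^{\theta}(\log n)^{d}$ with $0<C<\infty$.

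(b) If $2<\tau<3$, then $X_n(H)/(n^{\hat\theta}(\log n)^{\hat d})$ converges in distribution to an almost surely positive and finite random variable.

(c) If $2<\tau<3$ and $H$ has no leaves, then, in probability,
$$\frac{X_n(H)}{\mathbb EX_n(H)}\longrightarrow\begin{cases}\left(\frac{3-\tau}{\tau-1}\right)^{d}&\text{if }\theta=k(3-\tau)/2,\\[2pt] 0&\text{otherwise.}\end{cases}$$

For example, the number of cycles of a given even length concentrates at $(3-\tau)/(\tau-1)$ times the mean computed in [1]. Every integer $d\ge0$ occurs.

Theorems 2 and 3 extend (a) and (b) to every slowly varying $\ell$. Theorem 4 evaluates the clique constant, which [1, Theorem 3.2] leaves as a sum of multiple integrals, and extends that theorem from fixed $k$ to all $k\le n$.

Our variational problems are those of [4,5] in different coordinates. Integrating along flat directions in logarithmic coordinates extends the treatment of even cycles in [1]. The main new tools are a Laplace method around a polytope (Lemma 6) and a switching bound that removes the edge randomness for every $H$ (Lemma 7).

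## 2. Statements

Let $\bar F^{\leftarrow}(u)=\inf\{w\ge1:\bar F(w)\le u\}$. Put $a_n=\bar F^{\leftarrow}(1/n)$, the scale of the largest weight. We consider two problems of the same form.

| | mean problem ($\alpha>1$) | sample problem ($1<\alpha<2$) |
|---|---|---|
| graph $J$, with vertex set $U$ | $H$ | $H$ with its leaves deleted |
| $\lambda_i$ for $i\in U$ | $0$ | number of leaves of $H$ adjacent to $i$ |
| scale $L$ | $\log\gamma$ | $\log(a_n/\gamma)$ |
| wall $\omega$ | $-1$ | $+1$ |

A coordinate $x_i$ represents the weight $\gamma e^{Lx_i}$. Thus $x_i=\omega$ represents weight $1$ in the mean problem and weight $a_n$ in the sample problem. Let $\Omega=\{x\in\mathbb R^U:\omega x_i\le1\text{ for all }i\}$. With $y^-=\max(-y,0)$, put
$$\Phi(x)=\sum_{i\in U}(\alpha-\lambda_i)x_i+\sum_{ij\in E(J)}(x_i+x_j)^-.$$
Let $\Phi_*\le0$ be the minimum of $\Phi$ on $\{-1,0,1\}^U$. Let $P$ be the convex hull of the minimizing sign vectors.

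The *wall set* of $x$ is $\{i:x_i=\omega\}$. Let $\mathcal S$ be the family of wall sets of points of $P$. For $S\in\mathcal S$, define the face
$$P_S=\{x\in P:x_i=\omega\text{ for }i\in S\}.$$
The family $\mathcal S$ has a smallest member $Z$, the wall set of any relative interior point of $P$, and $P_Z=P$.

Fix $S\in\mathcal S$ and a relative interior point $x$ of $P_S$. Define:

- $E_0$, the set of edges $ij$ of $J$ with $x_i+x_j=0$;
- $\kappa_i$, the number of edges $ij$ of $J$ at $i$ with $x_i+x_j<0$;
- $R$, a set consisting of one vertex from each bipartite component of $(U,E_0)$ that is disjoint from $S$. Isolated vertices count as bipartite components.

By Lemma 5, $E_0$ and $\kappa$ do not depend on $x$, and the coordinates indexed by $R$ parametrize the affine hull of $P_S$. Integrals over $P_S$ and $LP_S$ use Lebesgue measure in these coordinates. A zero-dimensional integral means evaluation. Define
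$$g_S\big((y_i)_{i\in S}\big)=\int\prod_{i\in U}y_i^{\lambda_i+\kappa_i}\prod_{i\notin S}\alpha y_i^{-\alpha}\prod_{ij\in E_0}f(y_iy_j)\prod_{i\notin S\cup R}\frac{dy_i}{y_i},$$
where $y_i=1$ for $i\in R$ and each integration variable ranges over $(0,\infty)$. Define also
$$\Lambda_S(n,r)=\int_{LP_S}\prod_{i\notin S}\ell(\gamma e^{z_i})\mathbf 1\{\gamma e^{z_i}>r\}\,dz,\qquad \Lambda_S(n)=\Lambda_S(n,0).$$

**Theorem 2 (mean).** Let $\tau>2$ and use the mean problem. Put $c_n=n^k\gamma^{-\alpha k-\Phi_*}$ and $A_S=\mathbb E\,g_S((W_i)_{i\in S})\in(0,\infty]$. Then $A_Z<\infty$, $\mathbb EX_n(H)\asymp c_n\Lambda_Z(n)$, and
$$\lim_{r\to\infty}\limsup_{n\to\infty}\Bigg|\frac{c_n}{\mathbb EX_n(H)}\sum_{S\in\mathcal S:\,A_S<\infty}A_S\Lambda_S(n,r)-1\Bigg|=0.\tag{1}$$
If $P$ is a point, or if $\ell$ is bounded away from $0$ and $\infty$, this reduces to
$$\mathbb EX_n(H)\sim A_Z\,c_n\Lambda_Z(n).$$

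Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$, and put $\xi_j=\Gamma_j^{-1/\alpha}$.

**Theorem 3 (limit law).** Let $2<\tau<3$ and use the sample problem. Put
$$\hat c_n=n^{|U|}\gamma^{\sum_i\lambda_i-\alpha|U|}e^{-L\Phi_*}\ell(a_n)^{|Z|}.$$
Then
$$\frac{X_n(H)}{\hat c_n\Lambda_Z(n)}\ \xrightarrow{\ d\ }\ Y_H:=\sum_{j:Z\to\mathbb N\text{ injective}}g_Z\big((\xi_{j(i)})_{i\in Z}\big),$$
and $0<Y_H<\infty$ almost surely. The convergence is joint over any finite family of graphs, with the same $(\xi_j)$. The limit $Y_H$ is constant if and only if $Z=\emptyset$, which holds if and only if $\Phi_*=0$.

**Theorem 4 (cliques of all sizes).** Let $\ell\equiv1$, $f(x)=\min(1,x)$ and $2<\tau<3$. Set $w_k(0,0)=1$, and $w_k(a,b)=0$ if $a<0$ or $b<0$. For $a,b\ge0$ with $1\le a+b\le k$, set
$$w_k(a,b)=\frac{w_k(a-1,b)+w_k(a,b-1)}{\alpha a+(k-\tau)b-ab}.$$
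For each $\rho\in(0,3-\tau)$, uniformly in $3\le k\le n$,
$$\mathbb EN_n(K_k)=\big(1+O(n^{-\rho/2})\big)\,\frac{n!}{(n-k)!}\,(\alpha\gamma^{-\alpha})^k\sum_{a+b=k}w_k(a,b).$$

**Deduction of Theorem 1.** If $\ell\to c$, then $a_n\sim(cn)^{1/\alpha}$. Bounded convergence gives $\Lambda_Z(n)\sim c^{|U\setminus Z|}\operatorname{vol}(P)L^{\dim P}$. Theorems 2 and 3 therefore give (a) and (b). The exponents $d,\hat d$ are the dimensions of the respective polytopes, and, with the respective values of $\Phi_*$,
$$\theta=\frac{k(3-\tau)-\Phi_*}{2},\qquad \hat\theta=\frac{|U|(3-\tau)+\sum_i\lambda_i}{2}-\Big(\frac1\alpha-\frac12\Big)\Phi_*.$$

If $H$ has no leaves, the two problems have the same $\Phi$ and $P$. If $\Phi_*<0$, then $\hat\theta<\theta$. If $\Phi_*=0$, then $0\in P$, so $Z=\emptyset$ in both problems and $Y_H=A_\emptyset$. The ratio of the two scales $L$ tends to $2/\alpha-1=(3-\tau)/(\tau-1)$. This proves (c). ∎

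**Conventions and standard facts.** From now on $c,C$ denote positive constants that may change from line to line, and $B(t,\rho)$ is a closed Euclidean ball. We have $f(x)\asymp\min(1,x)$. We use three facts from [7, Theorems 1.2.1, 1.5.6 and 1.5.12].

- As $w\to\infty$, $\ell(yw)/\ell(w)\to1$ uniformly for $y$ in compact subsets of $(0,\infty)$.
- Since $\ell$ is bounded away from $0$ and $\infty$ on compact subsets of $[1,\infty)$, Potter's bound holds globally. For every $\varepsilon>0$,
$$\ell(w)\le C_\varepsilon\,\ell(w')\,e^{\varepsilon|\log(w/w')|}\qquad(w,w'\ge1).\tag{2}$$
- The function $x\mapsto\bar F^{\leftarrow}(1/x)$ is regularly varying with index $1/\alpha$, and $n\bar F(a_n)\to1$.

In particular $L\asymp\log n$ in both problems. In the sample problem, every $z\in LP$ satisfies
$$\gamma e^{z_i}\ge\gamma^2/a_n=n^{1-1/\alpha+o(1)}.\tag{3}$$

## 3. The optimal polytope

For $s>0$, define the sign vector $\sigma^s(x)$ by $\sigma^s(x)_i=\operatorname{sgn}(x_i)\mathbf 1\{|x_i|>s\}$. Then $x=\int_0^\infty\sigma^s(x)\,ds$.

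The map $x_i\mapsto\sigma^s(x)_i$ is odd and nondecreasing. Hence $\sigma^s(x)_i+\sigma^s(x)_j$ is nonnegative for all $s$ if $x_i+x_j\ge0$, and nonpositive for all $s$ otherwise. It follows that
$$\Phi(x)=\int_0^\infty\Phi(\sigma^s(x))\,ds.\tag{4}$$
This is a signed version of the Lovász extension formula [8].

**Lemma 5.** In either problem:

(i) $\Phi=\Phi_*$ on $P$. There is $\delta>0$ such that $\Phi(x)\ge\Phi_*+\delta\operatorname{dist}(x,P)$ for all $x\in\Omega$. If also $x_i=\omega$ for all $i$ in some $S\in\mathcal S$, then $P$ may be replaced by $P_S$ in this inequality.

(ii) If $x\in P$, then $\sigma^s(x)\in P$ for almost every $s\in(0,1)$.

(iii) Let $S\in\mathcal S$. On the relative interior of $P_S$, the wall set is $S$ and each edge sum $x_i+x_j$ has constant sign. The direction space of $P_S$ is
$$T_S=\{v:\ v_i=0\ (i\in S),\ \ v_i+v_j=0\ (ij\in E_0)\}.$$
The map $v\mapsto v_R$ is an isomorphism $T_S\to\mathbb R^R$, and $\sum_i(\alpha-\lambda_i-\kappa_i)v_i=0$ for all $v\in T_S$.

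*Proof.* Let $x\in\Omega$. Call $s$ *bad* if $s<1$ and $\Phi(\sigma^s(x))>\Phi_*$, or if $s\ge1$ and $\sigma^s(x)\ne0$.

For $s\ge1$ we have $\sigma^s(x)=-\omega\mathbf 1_I$ for some $I\subseteq U$. The value of $\Phi$ there is $\alpha|I|$ in the mean problem. In the sample problem it is $\sum_{i\in I}(\deg_H i-\alpha)\ge(2-\alpha)|I|$. Since there are finitely many sign vectors, (4) gives
$$\Phi(x)-\Phi_*\ge c\,\mathrm{Leb}\{s:s\text{ is bad}\}.$$
Convexity gives $\Phi\le\Phi_*$ on $P$. So $\Phi=\Phi_*$ on $P$, and (ii) follows.

Fix a vertex $\sigma^*$ of $P$. In $\int_0^1\sigma^s(x)\,ds$, replace $\sigma^s(x)$ by $\sigma^*$ for all bad $s$. The result is a point of $P$ within distance $C\,\mathrm{Leb}\{s\text{ bad}\}$ of $x$. If $x_i=\omega$ on $S$, choose $\sigma^*\in P_S$, and this point lies in $P_S$. This proves (i).

All terms of $\Phi$ are convex and their sum is constant on $P$, so each term is affine on $P$. Thus no edge sum takes both strict signs on $P$. An affine function that is nonnegative on a polytope is either identically zero or positive on the relative interior. Applying this to the edge sums and to $1-\omega x_i$ proves the first claim of (iii). It also shows that the direction space lies in $T_S$.

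Conversely, let $x$ be a relative interior point of $P_S$ and let $v\in T_S$. For small $\varepsilon$ of either sign, $x+\varepsilon v\in\Omega$ and
$$\Phi(x+\varepsilon v)=\Phi_*+\varepsilon\sum_i(\alpha-\lambda_i-\kappa_i)v_i.$$
By (i), the sum vanishes and $x+\varepsilon v\in P_S$.

Finally, a vector in $T_S$ changes sign along each edge of $E_0$. It therefore vanishes on components that meet $S$ or contain an odd cycle. On each other component it is determined by its value at the vertex of $R$, and that value is arbitrary. ∎

## 4. A Laplace method around a polytope

Fix either problem and $S\in\mathcal S$. In this section write
$$Q_n=LP_S,\quad d=\dim P_S,\quad \Lambda_n=\Lambda_S(n),\quad h_n(z)=\prod_{i\notin S}\ell(\gamma e^{z_i}),\quad \underline w(t)=\min_{i\notin S}\gamma e^{t_i},$$
with $\min\emptyset=\infty$.

Call a sequence $z^n\in Q_n$ *deep* if its distance from the relative boundary $\partial Q_n$ tends to infinity. If $d=0$, the unique sequence is deep.

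By Lemma 5(iii), along a deep sequence $L-\omega z^n_i\to\infty$ for $i\notin S$, and $|z_i^n+z_j^n|\to\infty$ for edges $ij\notin E_0$. Indeed, each of these quantities is either a fixed positive multiple of $L$ or at least $c\operatorname{dist}(z^n,\partial Q_n)$. Hence, locally uniformly in $u$,
$$\prod_{ij\in E(J)}\frac{f(e^{z^n_i+z^n_j+u_i+u_j})}{e^{-(z^n_i+z^n_j)^-}}\longrightarrow e^{\sum_i\kappa_iu_i}\prod_{ij\in E_0}f(e^{u_i+u_j}).\tag{5}$$

**Lemma 6.** Let $m_n$ be measures on $\mathbb R^U$. Let $\Xi$ be a Radon measure on $\mathbb R^S$, taken to be a unit mass if $S=\emptyset$. Assume:

**(H1)** There is $\delta>0$ such that for every $\varepsilon>0$, all large $n$, all $t\in\mathbb R^U$ and all $z\in Q_n$,
$$m_n(B(t,1))\le C_\varepsilon\,h_n(z)\,e^{-\delta\operatorname{dist}(t,Q_n)+\varepsilon|t-z|}.$$

**(H2)** For every deep sequence, $m_n(z^n+du)/h_n(z^n)$ converges vaguely to
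$$m(du)=e^{\sum_i(\lambda_i+\kappa_i)u_i}\prod_{ij\in E_0}f(e^{u_i+u_j})\ \Xi(du_S)\prod_{i\notin S}\alpha e^{-\alpha u_i}du_i.$$

Then $A:=\int g_S((e^{u_i})_{i\in S})\,\Xi(du)$ is finite, and
$$m_n\{t:\operatorname{dist}(t,Q_n)\ge s\}\le Ce^{-cs}\Lambda_n\qquad(s\ge0).\tag{6}$$
Moreover, if $r_n\to\infty$ and $r_n\le\log n$, then
$$m_n\{\underline w>r_n\}=A\,\Lambda_S(n,r_n)+o(\Lambda_n).\tag{7}$$

*Proof.* Shrinking $Q_n$ towards $z$ shows that
$$\operatorname{vol}(Q_n\cap B(z,\rho))\ge c\rho^d\qquad(z\in Q_n,\ 0<\rho\le L).\tag{8}$$

*Step 1: the tail bound.* Let $\pi(t)$ be the point of $Q_n$ nearest to $t$. Use (H1) with $z=\pi(t)$ and $\varepsilon=\delta/2$, and then (2) and (8) with $\rho=1$:
$$m_n(B(t,1))\le Ce^{-\frac\delta2\operatorname{dist}(t,Q_n)}h_n(\pi(t))\le Ce^{-\frac\delta4\operatorname{dist}(t,Q_n)}\int_{Q_n}h_n(\zeta)e^{-\frac\delta4|t-\zeta|}\,d\zeta.$$
Integrating over all $t$ with $\operatorname{dist}(t,Q_n)\ge s-1$ gives (6).

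*Step 2: transverse integrals.* Let $\chi$ be a continuous probability density on $\mathbb R^R$ supported in the unit ball, with $\chi=1$ if $d=0$. For $z\in Q_n$, put
$$I_n(z)=\int\chi(t_R-z_R)\,m_n(dt).$$
By Lemma 5(iii), $u\mapsto\operatorname{dist}(u,T_S)+|u_R|$ is a norm. So for $|u_R|\le2$,
$$\operatorname{dist}(z+u,Q_n)\ge\operatorname{dist}(u,T_S)\ge c|u|-C.$$
For such $u$, (H1) with small $\varepsilon$ gives $m_n(B(z+u,1))\le Ch_n(z)e^{-c|u|}$. Therefore $I_n\le Ch_n$ on $Q_n$. This uniform exponential bound and (H2) also give, along every deep sequence,
$$I_n(z^n)/h_n(z^n)\to\int\chi(u_R)\,m(du)<\infty.$$

By Lemma 5(iii), the density defining $m$ is invariant under translation by $T_S$. For fixed $u_R$, translate by the vector $v\in T_S$ with $v_R=u_R$. This identifies the last integral with $A$. Since the deep sequence was arbitrary,
$$\lim_{s\to\infty}\limsup_{n\to\infty}\ \sup_{z\in Q_n:\ \operatorname{dist}(z,\partial Q_n)>s}\big|I_n(z)/h_n(z)-A\big|=0.\tag{9}$$

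*Step 3: thin layers are negligible.* Let $\mathcal N_n(s)$ be the set of $z\in Q_n$ that satisfy $\underline w(z)\ge r_ne^{-s}$ and at least one of
$$\operatorname{dist}(z,\partial Q_n)\le s,\qquad \underline w(z)\le r_ne^{s}.$$
We claim that for fixed $s$,
$$\int_{\mathcal N_n(s)}h_n=o(\Lambda_n).\tag{10}$$

If a coordinate $i\notin S$ is constant on $Q_n$, then $\gamma e^{z_i}\ge n^c>r_ne^s$ for large $n$. So $\mathcal N_n(s)$ is eventually empty when $d=0$. When $d\ge1$, it lies in a bounded number of slabs of bounded width in the affine hull of $Q_n$. Its intersection with a ball of radius $\rho\ge1$ then has volume at most $C_s\rho^{d-1}$.

Fix $\rho$. Since $r_n\to\infty$, slow variation gives $h_n(z)\le2h_n(\zeta)$ for large $n$, whenever $z\in\mathcal N_n(s)$ and $\zeta\in Q_n\cap B(z,\rho)$. By (8) and Fubini's theorem,
$$\int_{\mathcal N_n(s)}h_n\le\frac{C}{\rho^d}\int_{Q_n}h_n(\zeta)\operatorname{vol}\big(\mathcal N_n(s)\cap B(\zeta,\rho)\big)\,d\zeta\le\frac{C_s}{\rho}\Lambda_n.$$
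As $\rho$ is arbitrary, (10) follows.

*Step 4: conclusion.* Let $\mathcal D_n=\{\underline w>r_n\}$ and
$$\vartheta_n(t)=\int_{Q_n\cap\mathcal D_n}\chi(t_R-z_R)\,dz\in[0,1].$$
By (9), (10) and $I_n\le Ch_n$,
$$\int\vartheta_n\,dm_n=\int_{Q_n\cap\mathcal D_n}I_n=A\,\Lambda_S(n,r_n)+o(\Lambda_n).$$

It remains to compare $\vartheta_n$ with $\mathbf 1_{\mathcal D_n}$. Suppose $\operatorname{dist}(t,Q_n)\le s$. Every $z$ in the affine hull of $Q_n$ with $\chi(t_R-z_R)\ne0$ is within distance $s'=C(s+1)\ge s$ of $\pi(t)$. There are two cases in which the functions agree.

- If $\underline w(\pi(t))<r_ne^{-s'}$, both vanish at $t$.
- If $\underline w(\pi(t))>r_ne^{s'}$ and $\operatorname{dist}(\pi(t),\partial Q_n)>s'$, both equal $1$ at $t$.

So they can differ at $t$ only if $\pi(t)\in\mathcal N_n(s')$. In that case $Q_n\cap B(\pi(t),1)\subseteq\mathcal N_n(s'+1)$. By (8), (H1) and (10), the set of such $t$ has $m_n$-measure at most
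$$C\int_{\mathcal N_n(s'+1)}m_n(B(\zeta,s+1))\,d\zeta\le C_s\int_{\mathcal N_n(s'+1)}h_n=o(\Lambda_n).$$
The points at distance more than $s$ from $Q_n$ are controlled by (6). Letting $n\to\infty$ and then $s\to\infty$ proves (7). ∎

## 5. Proof of Theorem 2

Take independent weights $(W_i)_{i\in V}$ and put $t_i=\log(W_i/\gamma)$. Let $m_n$ be the law of $t$ multiplied by $\gamma^{\alpha k+\Phi_*}\prod_{ij\in E}f(e^{t_i+t_j})$. It is supported in $L\Omega$, and its total mass $\|m_n\|$ satisfies $\mathbb EX_n(H)\sim c_n\|m_n\|$. For $t\in L\Omega$ we have the identity
$$\gamma^{\alpha k+\Phi_*}\prod_i\bar F(\gamma e^{t_i})\prod_{ij\in E}e^{-(t_i+t_j)^-}=e^{L\Phi_*-\Phi(t)}\prod_i\ell(\gamma e^{t_i}).\tag{11}$$

**Checking the hypotheses.** For $t\in L\Omega$, the mass $m_n(B(t,2))$ is at most a constant times (11). Lemma 5(i), the positive homogeneity of $\Phi$ and (2) then give (H1) for $m_n$ with $S=Z$.

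For $S\in\mathcal S$ and $b<\infty$, consider also the restriction of $m_n$ to $\{W_i\le b\text{ for }i\in S\}$. Its support is within bounded distance of $\{t\in L\Omega:t_i=-L\text{ for }i\in S\}$. Since $\Phi$ is Lipschitz, the last part of Lemma 5(i) gives (H1) for this restriction and this $S$.

As $w\to\infty$, the law of $\log(W/w)$ divided by $\bar F(w)$ converges vaguely to $\alpha e^{-\alpha u}du$. Along a deep sequence, $\gamma e^{z_i^n}\to\infty$ for $i\notin S$, while $\gamma e^{z_i^n}=1$ for $i\in S$. Together with (5), and with (11) at $t=z^n$, this gives (H2) in both cases. The measure $\Xi$ is the law of $(\log W_i)_{i\in S}$, restricted to $W_i\le b$ in the second case.

Lemma 6 now gives $A_Z<\infty$ and $\|m_n\|\le C\Lambda_Z(n)$. For $r_n\to\infty$ with $r_n\le\log n$, it also gives
$$m_n\{W_i\le b\ (i\in S),\ W_i>r_n\ (i\notin S)\}=A_S(b)\Lambda_S(n,r_n)+o(\Lambda_S(n)).\tag{12}$$
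Here $A_S(b)$ is the expectation defining $A_S$ restricted to $W_i\le b$, so $A_S(b)\uparrow A_S$ as $b\to\infty$.

**Lower bound.** By (2), there is $s_0$ with $\bar F(e^{s_0}w)\le\bar F(w)/2$ for all $w\ge1$. Hence (11) gives $m_n(z+[0,s_0]^V)\ge ch_n(z)$ for $z\in LP_S$. Integrating over $z$ yields
$$\|m_n\|\ge c\Lambda_S(n)\qquad(S\in\mathcal S).\tag{13}$$
In particular $\|m_n\|\asymp\Lambda_Z(n)$.

**Sets outside $\mathcal S$.** If $S\notin\mathcal S$, the distance from $LP$ to the set in (12) tends to infinity. Otherwise, along a subsequence there would be $x^n\in P$ with $L(1+x_i^n)\le C$ for $i\in S$ and $L(1+x^n_i)\to\infty$ for $i\notin S$. For large $n$ and $1-(C+1)/L<s<1-C/L$, the vector $\sigma^s(x^n)$ would have wall set $S$. This contradicts Lemma 5(ii). So by (6), the left side of (12) is $o(\|m_n\|)$ when $S\notin\mathcal S$.

**Summing over $S$.** View $m_n/\|m_n\|$ as a law for the weights on the compact space $[1,\infty]^V$. By (13), every subsequence has a further subsequence along which:

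- this law converges weakly to some law $\Pi$;
- $\Lambda_S(n,r)/\|m_n\|$ converges to some $\eta_S(r)$, for all $S\in\mathcal S$ and all integers $r\ge0$.

Put $\eta_S=\lim_{r\to\infty}\eta_S(r)$. Take $b$ that is not an atom of any marginal of $\Pi$, and let $r_n\to\infty$ slowly enough. Then (12) and (13) give
$$\Pi\{W_i\le b\ (i\in S),\ W_i=\infty\ (i\notin S)\}=A_S(b)\eta_S\qquad(S\in\mathcal S).$$
For $S\notin\mathcal S$ this probability is zero. Now let $b\to\infty$ and sum over all $S\subseteq V$. We find that $\eta_S=0$ whenever $A_S=\infty$, and that
$$\sum_{S\in\mathcal S:\,A_S<\infty}A_S\eta_S=1.\tag{14}$$

Let $\Sigma_n(r)=\|m_n\|^{-1}\sum_{A_S<\infty}A_S\Lambda_S(n,r)$. It is nonincreasing in $r$, so (14) gives $\liminf_n\Sigma_n(r)\ge1$ for each $r$. Suppose that $\limsup_n\Sigma_n(r)>1+\varepsilon$ for every $r$. Choose $n_j\uparrow\infty$ with $\Sigma_{n_j}(j)>1+\varepsilon$. By monotonicity, no subsequence of $(n_j)$ can satisfy (14), a contradiction. This proves (1).

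If $P$ is a point, then $\mathcal S=\{Z\}$ and $\Lambda_Z(n,r)=\Lambda_Z(n)$ for large $n$. If $\ell\asymp1$, then $\Lambda_S(n)\asymp L^{\dim P_S}$, and $\dim P_S<\dim P$ for $S\ne Z$. In that case also $\Lambda_Z(n,r)\sim\Lambda_Z(n)$ for fixed $r$. The last assertion of the theorem follows in both cases. ∎

## 6. Proof of Theorem 3

Write $X_n=X_n(H)$, $M_n=\mathbb E[X_n\mid W_1,\dots,W_n]$ and $\nu_n(w)=\#\{u:W_u>w\}$.

### Removing the edge randomness

**Lemma 7.** For any weights with $\nu:=\nu_n(\gamma\log n)>k$,
$$\mathbb E[X_n^2\mid W_1,\dots,W_n]\le f(\log^2n)^{-|E|}\Big(1+\frac{k}{\nu-k}\Big)^kM_n^2.$$

*Proof.* Call a vertex *heavy* if its weight exceeds $\gamma\log n$. For an injection $\varphi:V\to[n]$, let $p(\varphi)$ be the product of the edge probabilities of $\varphi(H)$. Let $p(\psi\mid\varphi)$ be the product over those edges of $\psi(H)$ that are not in $\varphi(H)$. The conditional second moment equals $\sum_\varphi p(\varphi)\sum_\psi p(\psi\mid\varphi)$.

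Fix $\varphi$. For each $\psi$, let $I$ be the set of $i\in V$ such that $\psi(i)$ lies in $\varphi(V)$ and is not heavy. Form an injection $\psi'$ by moving the vertices of $I$ to distinct heavy vertices not used by $\psi$. There are at least $(\nu-k)^{|I|}$ ways to do this.

No edge probability decreases under this move. Each edge omitted from $p(\psi\mid\varphi)$ now has two heavy endpoints. Therefore
$$p(\psi')\ge f(\log^2n)^{|E|}\,p(\psi\mid\varphi).$$
Given $I$ and $\psi'$, there are at most $k^{|I|}$ possible maps $\psi$. Hence
$$\sum_\psi p(\psi\mid\varphi)\le f(\log^2n)^{-|E|}\sum_{I\subseteq V}\Big(\frac k{\nu-k}\Big)^{|I|}M_n.$$
Multiply by $p(\varphi)$ and sum over $\varphi$. ∎

### Coupling the weights

Relabelling vertices does not change $X_n$. We may therefore use the standard representation of order statistics, as in [9]:
$$W_j=\bar F^{\leftarrow}(\Gamma_j/\Gamma_{n+1}),\qquad 1\le j\le n.$$
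Fix a realization with $\Gamma_j/j\to1$. Constants may now depend on it. For $w\ge1$ we have $\nu_n(w)=\#\{j\le n:\Gamma_j<\Gamma_{n+1}\bar F(w)\}$. Consequently
$$\nu_n(w)\le Cn\bar F(w),\qquad\text{and}\qquad \nu_n(w_n)\sim n\bar F(w_n)\ \text{ whenever }n\bar F(w_n)\to\infty.\tag{15}$$
Regular variation of $\bar F^{\leftarrow}$ gives
$$W_j/a_n\to\xi_j\qquad\text{for each fixed }j.\tag{16}$$

Since $\alpha<2$, (15) gives $\nu_n(\gamma\log n)\to\infty$. Lemma 7 and Chebyshev's inequality then give $X_n/M_n\to1$ in probability. So it suffices to show that $M_n/(\hat c_n\Lambda_Z(n))\to Y_H$ for our fixed realization. The coupling does not depend on $H$, so this also proves joint convergence.

### Summing out the leaves

By (15) and dominated convergence,
$$\frac1n\sum_uW_u=1+\int_1^\infty\frac{\nu_n(w)}{n}\,dw\to\mu.$$
Also by (15), $n^{-1}\sum_uW_u\mathbf 1\{W_u>b\}\le C\,\mathbb E[W;W>b]$, which tends to $0$ as $b\to\infty$.

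The ratio $f(x)/x$ is bounded and tends to $1$ at $0$. The largest weight satisfies $W_1=o(n)$. Splitting the sum at $W_u=b$ therefore gives
$$\sum_uf(W_uw/\gamma^2)=(1+o(1))\,w\qquad\text{uniformly for }1\le w\le W_1.$$
Each summand is at most $CwW_1/n=o(w)$. So the estimate remains valid if any $k$ vertices are excluded from the sum.

Every leaf of $H$ has its neighbour in $U$. Summing over the images of the leaves one at a time gives
$$M_n\sim\sum_{\varphi:U\to[n]\text{ injective}}\ \prod_{i\in U}W_{\varphi(i)}^{\lambda_i}\prod_{ij\in E(J)}f\big(W_{\varphi(i)}W_{\varphi(j)}/\gamma^2\big).\tag{17}$$

### Applying Lemma 6

Let $m_n$ be the measure that places each summand of (17), divided by $\hat c_n$, at the point $(\log(W_{\varphi(i)}/\gamma))_{i\in U}$. We apply Lemma 6 with $S=Z$. The counterpart of (11) is
$$\frac1{\hat c_n}\prod_{i\in U}n\bar F(\gamma e^{t_i})(\gamma e^{t_i})^{\lambda_i}\prod_{ij\in E(J)}e^{-(t_i+t_j)^-}=e^{L\Phi_*-\Phi(t)}\,\frac{\prod_{i\in U}\ell(\gamma e^{t_i})}{\ell(a_n)^{|Z|}}.\tag{18}$$
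At $t=z\in LP$, the right side equals $h_n(z)$.

*Hypothesis (H1).* For $t$ in the support of $m_n$, (15) bounds $m_n(B(t,2))$ by a constant times (18). By (16), the support lies within bounded distance of $L\Omega$. Lemma 5(i) and (2) now give (H1).

*Hypothesis (H2).* Take a deep sequence and put $w_i=\gamma e^{z^n_i}$.

For $i\notin Z$, we have $w_i\to\infty$ by (3), and $w_i=o(a_n)$ because the sequence is deep. Thus $n\bar F(w_i)\to\infty$. By (15), the counting measure of the points $\log(W_u/w_i)$, divided by $n\bar F(w_i)$, converges vaguely to $\alpha e^{-\alpha u}du$. On compact sets, requiring $\varphi(i)$ to differ from the other images changes the normalized mass by $O(1/(n\bar F(w_i)))=o(1)$.

For $i\in Z$, we have $w_i=a_n$. The weights are decreasing and $\xi_j\to0$, so by (16) only boundedly many indices contribute on a compact set. The counting measure of injective $Z$-tuples therefore converges vaguely to
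$$\Xi=\sum_{j:Z\to\mathbb N\text{ injective}}\delta_{(\log\xi_{j(i)})_{i\in Z}}.$$
Combining these limits with (5), (18) and $n\bar F(a_n)\to1$ gives (H2).

Lemma 6 now shows that $A=Y_H$ is finite. It is positive because $g_Z>0$. Take $r_n=\log n$. By (3), $\Lambda_Z(n,r_n)=\Lambda_Z(n)$ for large $n$, and the distance from $\{\underline w\le r_n\}$ to $LP$ tends to infinity. So (6) and (7) give $\|m_n\|/\Lambda_Z(n)\to Y_H$. With (17), this proves the convergence.

### When the limit is constant

If $\Phi_*=0$, then $0\in P$, so $Z=\emptyset$. Conversely, if $Z=\emptyset$, some $x\in P$ satisfies $(1+\varepsilon)x\in\Omega$ for small $\varepsilon>0$. Then $(1+\varepsilon)\Phi_*\ge\Phi_*$, so $\Phi_*=0$. In this case $Y_H=g_\emptyset$ is a constant.

Suppose $Z\ne\emptyset$. The points $\xi_j$ form a Poisson process with intensity $\alpha y^{-\alpha-1}dy$. Add one independent point with density $\alpha y^{-\alpha-1}$ on $(1,\infty)$. The law of the new process is absolutely continuous with respect to the old law, with density equal to the number of points in $(1,\infty)$. Adding the point strictly increases the finite sum $Y_H$. Hence $Y_H$ is not almost surely constant. ∎

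## 7. Proof of Theorem 4

Use the mean problem for $K_k$, and put $\beta=k-\tau$. We have exactly
$$\mathbb EN_n(K_k)=\binom nk(\alpha\gamma^{-\alpha})^k\int_{[-L,\infty)^k}e^{-\Phi(t)}\,dt.$$
At a sign vector with $a$ positive and $b$ negative entries, $\Phi$ equals
$$D(a,b)=\alpha(a-b)+b(b-1)+b(k-a-b)=\alpha a+b(\beta-a).$$

Clearly $D(a,0)>0$ for $a\ge1$. We claim that $D(a,b)\ge\beta$ whenever $b\ge1$. If $b=1$ or $a\le k-3$, then $D(a,b)\ge\alpha a+\beta-a\ge\beta$. The only remaining case is $D(k-2,2)=\beta+(\alpha-1)(k-3)$.

Split $\mathbb R^k$ into cells according to the signs of the $t_i$ and the order of the $|t_i|$. On a cell with $|t_1|>\dots>|t_k|$, use the variables $s_j=|t_j|-|t_{j+1}|$, where $t_{k+1}=0$. They range over $(0,\infty)^k$, with Jacobian $1$. Let $a_j$ and $b_j$ count the positive and negative entries among $t_1,\dots,t_j$. By (4),
$$\Phi(t)=\sum_{j=1}^kD(a_j,b_j)s_j.$$
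So the cell contributes $\prod_jD(a_j,b_j)^{-1}$. Summing over signs and orders gives
$$\int_{\mathbb R^k}e^{-\Phi(t)}\,dt=k!\sum_{a+b=k}w_k(a,b).$$

On each cell, under the probability density proportional to $e^{-\Phi}$, the $s_j$ are independent exponential variables. Moreover $(\min_it_i)^-=\sum_{j:\,b_j\ge1}s_j$, and every variable in this sum has rate at least $\beta$. By Markov's inequality, the proportion of the integral outside $[-L,\infty)^k$ is at most
$$e^{-\rho L}\Big(1-\frac{\rho}{k-\tau}\Big)^{-k}.$$
For $0<\rho<3-\tau$, the second factor is bounded over all $k\ge3$. The first factor equals $(\mu n)^{-\rho/2}$. ∎

For $k=3$, the recursion gives $\sum_{a+b=3}w_3(a,b)=16/(3\alpha^3(3-\tau)^3)$. This agrees with the odd-cycle formula of [1].

## 8. Examples

**Regular graphs, including cliques and cycles.** If $H$ is $\Delta$-regular, then
$$\Phi(x)=\sum_{ij\in E}\Big[\frac\alpha\Delta(x_i+x_j)+(x_i+x_j)^-\Big].$$
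For $\Delta>\alpha$, each term is nonnegative and vanishes only when $x_i+x_j=0$. There are then two cases.

- If $H$ is not bipartite, $P=\{0\}$. For every $\ell$, we get $\mathbb EX_n(H)\sim g_\emptyset\,(n\bar F(\gamma))^k$. This supplies the constant in [1, Theorem 2.1]. If $\tau<3$, then also $X_n(H)/\mathbb EX_n(H)\to1$ in probability.
- If $H$ is bipartite, $P$ is a segment and
$$\Lambda_\emptyset(n)=\int\ell(w)^{k/2}\ell(\mu n/w)^{k/2}\,\frac{dw}w.$$
The range of integration is $[1,\mu n]$ in the mean problem and $[\mu n/a_n,a_n]$ in the sample problem. In particular, the even-cycle lower bound of [1, Theorem 2.3] has the correct order.

**Integer exponents.** Theorem 2 includes the integer values of $\tau$ only partly treated in [2]. In the critical case $H=K_k$ with $k=\tau$, we have $P=\{x\in[-1,1]^k:x_i+x_j\le0\text{ for }i\ne j\}$. Its volume is $1+k\int_0^1(1-s)^{k-1}ds=2$, and $g_\emptyset=\alpha^k$. If $\ell$ has a positive finite limit, then
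$$\mathbb EN_n(K_k)\sim\frac2{k!}\big(\alpha\,n\bar F(\gamma)\log\gamma\big)^k.$$

**Arbitrary powers of the logarithm.** Let $2<\tau<3$. Take $m$ disjoint 4-cycles, choose one vertex in each, and join the chosen vertices by a path. Then $\Phi$ is the sum of the $m$ cycle functions and the nonnegative terms of the path edges. So $\Phi_*=0$ and
$$P\cong\{s\in[-1,1]^m:s_j+s_{j+1}\ge0\text{ for }j<m\}.$$
In Theorem 1, the mean and the count are both of order $n^{2m(3-\tau)}(\log n)^m$. The count divided by its mean tends to $((3-\tau)/(\tau-1))^m$ in probability.

**A transition from a constant limit to a random one.** Let $H$ be two triangles sharing a vertex $v$, and let $2<\tau<3$. Then $\Phi$ is the sum of the two triangle functions minus $\alpha x_v$. It is therefore positive at nonzero sign vectors with $x_v\le0$. Among sign vectors with $x_v=1$, the unique minimizer has all other entries $-1$, and its value is $4-3\alpha$. Theorem 3 gives three regimes.

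- For $\tau<7/3$, $P=\{0\}$ and the limit is constant.
- For $\tau=7/3$, $P$ is a segment. The limit is still constant, and $\hat d=1$.
- For $\tau>7/3$, $Z=\{v\}$ and
$$Y_H=\Big(\alpha\int_0^\infty u^{-\alpha}f(u)\,du\Big)^4\sum_{j\ge1}\Gamma_j^{-4(\alpha-1)/\alpha}.$$
This is a positive stable variable of index $\alpha/(4\alpha-4)$.
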